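\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{hyp}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mE}{\mathbb E}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\cg}{\mathcal G}
\newcommand{\ch}{\mathcal H}
\newcommand{\ci}{\mathcal I}
\newcommand{\cj}{\mathcal J}
\newcommand{\cp}{\mathcal P}
\newcommand{\bx}{\mathbf x}
\newcommand{\ep}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}\ }

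\begin{document}
\title{A sharp weighted Breuer--Major theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sums of local functionals of a fractional Brownian motion, weighted by a
controlled process. Assuming only square integrability and the Breuer--Major rank
condition, we expand these sums into finitely many explicit drift terms and a mixed
Gaussian fluctuation, with functional stable convergence. The expansion contains the
three regimes of the weighted Breuer--Major theorem of Liu and Tindel, removes its
smoothness assumption, and gives the fluctuations for arbitrarily small Hurst
parameter. We also determine the regularity required of the weight. Apart from
degenerate cases, the modulus $\omega$ of its remainder is admissible if and only if
$\int_0^1\omega(h)h^{-3/2}dh<\infty$. For adapted weights the exact condition is
$\omega(h)=o(h^{1/2})$. The proofs rest on a functional transfer principle for
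discrete rough integrals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider the grid $t_k=k/n$, a weight process $y$ on $[0,1]$, and the discrete integral
\begin{equation}\label{e.sum}
\frac1{\sqrt n}\sum_{0\le t_k<t}y_{t_k}\,f\big(n^\nu(x_{t_{k+1}}-x_{t_k})\big).
\end{equation}
Here $x$ is a fractional Brownian motion (fBm) with Hurst parameter $\nu$, and
$f=\sum_{q\ge d}a_qH_q$ is square integrable for the standard Gaussian measure
$\gamma$, with Hermite rank $d\ge1$. If $y\equiv1$ and $d(2-2\nu)>1$, the
Breuer--Major theorem \cite{BM} says that \eqref{e.sum} converges to a multiple of a
Brownian motion. A weight which depends on $x$ can change both the size of the sum and
its limit. This raises the following question.

\medskip\noindent
{\bf Problem 1.} Assume no more on $f$ than Breuer and Major do. What is the behavior
of \eqref{e.sum}, down to its random fluctuations, and how regular must $y$ be?
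\medskip

For $f=H_q$ and $y=g(x)$ with $g$ smooth, the leading term was found in
\cite{No,NN,NNT,NR}. Nourdin and Nualart \cite[Theorem 5.3]{NN} also obtained the
fluctuations around it when $\frac1{4q}<\nu<\frac12$. Weights of H\"older exponent
above $\frac12$ are treated in \cite{CNP}, and functional limits for weighted sums of
second chaos variables in \cite{AN}.

Liu and Tindel \cite{LT} allowed $y$ to be controlled by $x$ in the sense of Gubinelli
\cite{Gu}. They proved a transfer principle from monomial weights to controlled
weights \cite[Theorems 1.2--1.4]{LT}, and deduced a weighted Breuer--Major theorem for
$\nu<\frac12$ \cite[Theorem 1.6]{LT}. Its limit is mixed Gaussian if $d\nu>\frac12$,
and has an extra drift if $d\nu=\frac12$. If $d\nu<\frac12$, only the drift survives,
on a larger scale. Several points are left open there.
(1) The function $f$ must satisfy $\sum_qa_q^2\,q!\,q^{2(\ell-1)}<\infty$, where
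$\ell\ge2$ is the order of the controlled process. This excludes indicators and
$|\cdot|$, and the same condition is used in \cite{LW}.
(2) No fluctuations are obtained when $d\nu<\frac12$.
(3) Only finite dimensional distributions (f.d.d.) are shown to converge.
(4) The assumptions on $y$ are not shown to be necessary.

We settle these four points, in a somewhat larger setting. Let $\nu\in(0,1)$, and let
$x$ be a standard $m$-dimensional fBm on $\RR$, written as
\begin{equation}\label{e.mvn}
x_t=c_\nu\int_\RR\big((t-v)_+^{\nu-1/2}-(-v)_+^{\nu-1/2}\big)\,dw_v
\qquad(x=w\text{ if }\nu=\tfrac12).
\end{equation}
Here $w$ is a two-sided Brownian motion for a filtration $(\cf_t)_{t\in\RR}$: its
increments before $t$ are $\cf_t$-measurable, and those after $t$ are independent of
$\cf_t$.

\begin{hyp}\label{h.F}
For some integer $r\ge1$, $F$ is a real Borel function on $C([-r,r];\RR^m)$ with
$\mE F(x)^2<\infty$. The variable $F(x)-\mE F(x)$ has no component in the Wiener
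chaoses of order less than $d$, where $d(2-2\nu)>1$.
\end{hyp}

For $\nu<\frac12$ one may take $d=1$, so that only square integrability is assumed. Set
\[
F^n_k=F\big(n^\nu(x_{t_k+\cdot/n}-x_{t_k})\big),\qquad
\sigma^2=\sum_{k\in\ZZ}\operatorname{Cov}(F^1_0,F^1_k).
\]
The drift terms will be given by the Taylor coefficients of the entire function
\begin{equation}\label{e.Phi}
\Phi(\lambda)=\mE\,F\big(x-\tfrac12\lambda\,|\cdot|^{2\nu}\big)
=\sum_{\beta}\kappa_\beta\lambda^\beta,\qquad\lambda\in\RR^m,
\end{equation}
where $\beta$ runs over multi-indices. In particular $\kappa_0=\mE F(x)$.

A \emph{modulus} is a nonzero, continuous, concave, nondecreasing function $\omega$ on
$[0,1]$ with $\omega(0)=0$. Fix an integer $0\le L\le\frac1{2\nu}$. A family
$(y^{(\beta)})_{|\beta|\le L}$ of continuous real processes on $[0,1]$, with
$y=y^{(0)}$, is called \emph{$\omega$-controlled} if there is an a.s.\ finite random
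variable $G$ such that, for $s<t$ and $|\beta|\le L$,
\begin{equation}\label{e.ctrl}
\Big|y^{(\beta)}_t-\sum_{|\beta'|\le L-|\beta|}y_s^{(\beta+\beta')}
\frac{(x_t-x_s)^{\beta'}}{\beta'!}\Big|\le G\,\frac{\omega(t-s)}{(t-s)^{|\beta|\nu}} .
\end{equation}
The almost surely controlled processes of \cite{LT} correspond to $L=\ell-1$ and a
power function $\omega$. The weight need not be adapted, integrable, or a function of
$x$. We study
\begin{equation}\label{e.E}
\ce^n_t=\sum_{0\le t_k<t}y_{t_k}F^n_k-\sum_{|\beta|\le L}\kappa_\beta\,
n^{1-|\beta|\nu}\int_0^ty^{(\beta)}_u\,du .
\end{equation}
Put $j_n=\lceil\log_2n\rceil$ and $\Lambda_n=\sum_{l=0}^{j_n}2^{l/2}\omega(2^{-l})$.
The sequence $\Lambda_n$ is bounded exactly when
\begin{equation}\label{e.dini}
\int_0^1\omega(h)\,h^{-3/2}\,dh<\infty .
\end{equation}

\begin{theorem}\label{t.main}
Assume Hypothesis \ref{h.F}, and let $(y^{(\beta)})_{|\beta|\le L}$ be
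$\omega$-controlled.

\noindent(i) We have $\sup_{t\le1}|\ce^n_t|=O_P(\sqrt n\,\Lambda_n)$.

\noindent(ii) If \eqref{e.dini} holds, then we have the functional stable convergence
\begin{equation}\label{e.clt}
n^{-1/2}\ce^n\longrightarrow\sigma\int_0^\cdot y_u\,dW_u,
\end{equation}
where $W$ is a Brownian motion independent of the underlying $\sigma$-field $\cf$.

\noindent(iii) If all the $y^{(\beta)}$ are $(\cf_t)$-adapted, then \eqref{e.clt}
holds as soon as $\omega(h)=o(h^{1/2})$.
\end{theorem}

None of the three statements can be improved. In the next theorem we take
$y^{(\beta)}=0$ for $\beta\ne0$, so that a process with
$|y_t-y_s|\le K\omega(|t-s|)$ is $\omega$-controlled for every $L$.

\begin{theorem}\label{t.sharp}
Assume Hypothesis \ref{h.F}, and let $\omega$ be a modulus.

\noindent(i) Suppose that $\sigma>0$ and that \eqref{e.dini} fails. Then there are
$c>0$ and a process $y$ with $|y_t-y_s|\le5\omega(|t-s|)$ such that
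$P(\ce^n_1\ge c\sqrt n\,\Lambda_n)\ge c$ for infinitely many $n$. In particular
$n^{-1/2}\ce_1^n$ is not tight.

\noindent(ii) Suppose that $\mE[F(x)|\cf_0]$ is not constant and that $\omega(h)$ is
not $o(h^{1/2})$. Then \eqref{e.clt} fails at time $1$ for some adapted process $y$
with $|y_t-y_s|\le K\omega(|t-s|)$.
\end{theorem}

For the sums \eqref{e.sum} with $\nu<\frac12$, both nondegeneracy conditions hold
whenever $f$ is not linear. In that setting our results read as follows.

\begin{cor}\label{c.BM}
Let $m=1$ and $\nu<\frac12$, let $f=\sum_{q\ge d}a_qH_q\in L_2(\gamma)$ with $d\ge1$,
and write $X_k=n^\nu(x_{t_{k+1}}-x_{t_k})$. Let $(y,y',\dots,y^{(L)})$ be
$\omega$-controlled.

\noindent(i) If $L=\lfloor\frac1{2\nu}\rfloor$ and \eqref{e.dini} holds, then in the
functional stable sense
\[
\frac1{\sqrt n}\sum_{0\le t_k<t}y_{t_k}f(X_k)
-\sum_{q=d}^{L}\Big(-\frac12\Big)^qa_q\,n^{\frac12-q\nu}\int_0^ty^{(q)}_u\,du
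\longrightarrow\sigma\int_0^ty_u\,dW_u .
\]

\noindent(ii) If $L=d<\frac1{2\nu}$ and $\omega(h)=o(h^{d\nu})$, then, uniformly in
$t$ and in probability,
\[
n^{d\nu-1}\sum_{0\le t_k<t}y_{t_k}f(X_k)\longrightarrow
\Big(-\frac12\Big)^da_d\int_0^ty^{(d)}_u\,du .
\]
For every nonlinear $f$ this fails for some weight with $\omega(h)=h^{d\nu}$.
\end{cor}

Let us compare these statements with the earlier ones.

\noindent(i) Corollary \ref{c.BM} contains the three cases of
\cite[Theorem 1.6]{LT}, for all $f\in L_2(\gamma)$ and with functional convergence.
For weights controlled in mean square, see Remark \ref{r.L2}.

\noindent(ii) For $d\nu<\frac12$ we obtain every divergent term, followed by a central
limit theorem. This removes the restriction $\nu>\frac1{4q}$ of \cite{NN}.

\noindent(iii) The noise may be multidimensional, and $F$ may depend on a whole piece
of the path. Multipower variations, ranges and occupation times are examples.

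\noindent(iv) For such $F$ the regime is decided by $\Phi$ rather than by the Hermite
rank. For instance, $\Phi$ is constant if $F(x)=f(x_1-x_{-1})$, and also if
$F(x)=f(x_1)+f(-x_{-1})$ with $f$ odd. No derivative of $y$ then appears, however
small $\nu$ is. For odd powers and $y=g(x)$, this effect of symmetry is the subject of
\cite{NZ}.

\smallskip
The proof of Theorem \ref{t.main} has an abstract part and a Gaussian part.

\noindent(a) We follow the strategy of \cite{LT}, but let the increments take values
in the algebra which carries the rough path. The drift terms can then be subtracted
before passing to the limit, and one transfer principle (Theorem \ref{t.transfer})
covers all regimes. Its proof is a dyadic sewing argument. Summability conditions like
\eqref{e.dini} are familiar from Besov space approaches to integration \cite{Ro,FS}.
For adapted weights we use the martingale decomposition behind L\^e's stochastic
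sewing lemma \cite{Le}.

\noindent(b) For monomial weights we avoid integration by parts. We split $x_{t_k}$
into a part independent of $F^n_k$ and a small local part. The first is handled by an
almost orthogonality estimate which is uniform over all chaoses, and the second
produces $\Phi$. Passing from Riemann sums to the integrals in \eqref{e.E} relies on a
cancellation of the kind observed by Liu \cite{Li}.

\smallskip
Section \ref{s.rp} contains the estimates on discrete rough integrals, and Section
\ref{s.lt} the transfer principle. Theorem \ref{t.main} is proved in Section
\ref{s.bm}. Theorem \ref{t.sharp} and Corollary \ref{c.BM} are proved in Section
\ref{s.opt}.

\smallskip\noindent
{\bf Notations:} We write $K$ for constants and $G$ for a.s.\ finite random variables.
They may vary between formulas, but do not depend on $n$, on times, or on dyadic
levels. The $L_p(\Omega)$ norm is $|\cdot|_{L_p}$. We say that $X^n\to X$
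$\cg$-stably if $(\xi,X^n)\to(\xi,X)$ in law for every $\cg$-measurable $\xi$; by
default $\cg=\cf$. Put $\osc(X,h)=\sup_{|t-s|\le h}|X_t-X_s|$. Processes $X^n$
starting at $0$ are \emph{$C$-tight} if
$\lim_{h\to0}\limsup_nP(\osc(X^n,h)>\ep)=0$ for all $\ep>0$. Functional stable
convergence means stable f.d.d.\ convergence together with $C$-tightness. Finally,
$\cp_l$ is the partition of $[0,1)$ into $2^l$ equal intervals $[s,t)$, and
$[t]_l=2^{-l}\lfloor2^lt\rfloor$, $\bar t=\lceil nt\rceil/n$.

\section{Discrete rough paths}\label{s.rp}

Nothing is Gaussian in this section and the next, and $\nu>0$ is just a parameter.

\subsection{Definition and algebraic properties}
Let $\ca=\ca_0\oplus\dots\oplus\ca_L$ be a finite dimensional real associative algebra
with unit $1$. We assume that $\ca_0=\RR1$ and $\ca_i\ca_j\subset\ca_{i+j}$, where
$\ca_i=\{0\}$ for $i>L$. The projection on $\ca_i$ is denoted by $\pi_i$. By a
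\emph{rough path} we mean a continuous $\ca$-valued process $\bx$ on $[0,1]$ with
$\bx_0=1$ and $\pi_0\bx_t=1$. Its values are invertible, and we set
$\bx_{st}=\bx_s^{-1}\bx_t$.

\begin{Def}\label{d.ctrl}
Let $Y$ be a continuous process with values in the dual space $\ca^*$. Set
$y_t=Y_t(1)$ and $R_{st}(a)=Y_t(a)-Y_s(\bx_{st}a)$. We call $Y$
\emph{$\omega$-controlled} if
\[
|R_{st}(a)|\le G\,\omega(t-s)(t-s)^{-i\nu}|a|\qquad(s<t,\ a\in\ca_i,\ 0\le i\le L).
\]
\end{Def}

\begin{example}\label{ex.poly}
The truncated tensor algebra gives the setting of \cite{LT}. In Section \ref{s.bm},
$\ca$ will be the algebra of power series in $\lambda\in\RR^m$ modulo terms of degree
greater than $L$, and $\bx_t=e^{\lambda\cdot x_t}$. With
$y^{(\beta)}_t=Y_t(\lambda^\beta)$, Definition \ref{d.ctrl} is then \eqref{e.ctrl}.
\end{example}

Let $h^n_k$, $0\le k<n$, be $\ca$-valued random variables. We define
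\[
\cj^n_t=\sum_{0\le t_k<t}Y_{t_k}(h^n_k),\qquad
V^n_t=\sum_{0\le t_k<t}\bx_{t_k}h^n_k .
\]
For scalar $h^n_k$, the first sum is the usual discrete integral of $y$, and the
second collects the sums with monomial weights. For $I=[s,t)$ we also set
\[
Z_I=\sum_{t_k\in I}\bx_{\bar st_k}h^n_k=\bx_{\bar s}^{-1}(V^n_t-V^n_s),
\qquad A_I=Y_{\bar s}(Z_I).
\]
If $I$ contains at most one grid point, then $A_I=\cj^n_t-\cj^n_s$. If $u$ is the
midpoint of $I$, then $Z_I=Z_{[s,u)}+\bx_{\bar s\bar u}Z_{[u,t)}$, and therefore
\begin{equation}\label{e.dA}
\delta A_I:=A_{[s,u)}+A_{[u,t)}-A_I=R_{\bar s\bar u}(Z_{[u,t)}).
\end{equation}

\subsection{Discrete rough integrals}
For scalar increments and $p=2$, the following is the moment assumption of \cite{LT}.

\begin{hyp}\label{h.mom}
There are $\alpha\in(0,1]$ and $p\ge1$ such that
$|\pi_iZ_{[s,t)}|_{L_p}\le K(t-s)^{\alpha+i\nu}$ for all $n$, all $0\le i\le L$ and
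all grid points $s<t$.
\end{hyp}

We compare $\cj^n$ with its dyadic approximations. Set
\[
\cj^{n,j}_t=\sum_{I\in\cp_j,\ I\subset[0,t)}A_I,\qquad
D^n_l=\sup_{t\le1}\Big|\sum_{I\in\cp_{l-1},\ I\subset[0,t)}\delta A_I\Big| .
\]

\begin{prop}\label{p.sew}
Assume Hypothesis \ref{h.mom}, and let $Y$ be $\omega$-controlled. For $0\le j\le j_n$
there is a process $b^{n,j}$ such that
\begin{equation}\label{e.dec}
\sup_{t\le1}|\cj^n_t-\cj^{n,j}_t-b^{n,j}_t|\le\sum_{l=j+1}^{j_n}D^n_l .
\end{equation}
Moreover the following bounds hold, each with its own random variable $\xi\ge0$.

\noindent(a) For $1\le l\le j_n$, $D^n_l\le G\xi$ with
$\mE\xi\le K2^{l(1-\alpha)}\omega(2^{-l})$.

\noindent(b) For each $t$, $|b^{n,j}_t|\le G\xi$ with $\mE\xi\le K2^{-j\alpha}$.

\noindent(c) If $\bx$ is H\"older continuous and $p(\alpha+\nu)>1$, then, with
$\mE\xi\le K2^{-j(\alpha+\nu-1/p)}$,
\[
\sup_{t\le1}|b^{n,j}_t|+\max_{I\in\cp_j}|A_I|\le
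G\xi+G\osc(\pi_0V^n,2^{-j})\Big(1+\sum_{l=0}^{j_n}\omega(2^{-l})\Big).
\]
\end{prop}

\begin{proof}
\step{Step 1: The decomposition.}
Given $t$, let $I_l=\big[[t]_{l-1},[t]_l\big)$ for $l\le j_n$, and let
$I_{j_n+1}=\big[[t]_{j_n},t\big)$. An interval of $\cp_{j_n}$ contains at most one
grid point, so $\cj^n_t=\cj^{n,j_n}_t+A_{I_{j_n+1}}$. Also
\[
\cj^{n,l}_t-\cj^{n,l-1}_t=A_{I_l}+\sum_{I\in\cp_{l-1},\ I\subset[0,t)}\delta A_I .
\]
Hence \eqref{e.dec} holds with $b^{n,j}_t=\sum_{l=j+1}^{j_n+1}A_{I_l}$. Observe that
$Z_{I_l}$ is either zero or equal to $Z_I$ for some $I\in\cp_{l\wedge j_n}$.

\step{Step 2: Proof of (a) and (b).}
Let $I=[s,u)\in\cp_l$ with $l\le j_n$. The number $\bar u-\bar s$ is a multiple of
$1/n$, and it differs from $2^{-l}$ by less than $1/n\le2^{1-l}$. It is thus zero or
lies in $[2^{-l-1},3\cdot2^{-l}]$. It follows that
\begin{equation}\label{e.block}
|\pi_iZ_I|_{L_p}\le K2^{-l(\alpha+i\nu)},\qquad
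|R_{\bar s\bar u}\circ\pi_i|\le G\,\omega(2^{-l})2^{li\nu}.
\end{equation}
Inserting this in \eqref{e.dA} and summing over $\cp_{l-1}$ gives (a). Since $Y$ has
bounded paths, (b) follows from the first bound in \eqref{e.block}.

\step{Step 3: Proof of (c).}
Let $s_l$ be the left end of $I_l$. Then
\[
b^{n,j}_t=y_{\bar t}\,\pi_0Z_{[[t]_j,t)}
+\sum_l(y_{\bar s_l}-y_{\bar t})\,\pi_0Z_{I_l}
+\sum_l\sum_{i\ge1}Y_{\bar s_l}(\pi_iZ_{I_l}).
\]
Each $\pi_0Z$ here is bounded by $\osc(\pi_0V^n,2^{-j})$. We have
$\bar t-\bar s_l\le6\cdot2^{-l}$ and $y_v-y_s=Y_s(\bx_{sv}-1)+R_{sv}(1)$. Hence
$|y_{\bar s_l}-y_{\bar t}|\le G(\omega(2^{-l})+2^{-l\theta})$, where $\theta>0$ is a
H\"older exponent of $\bx$. The last sum is at most $G\xi$, where
\[
\xi=\sum_{l=j}^{j_n}\sum_{i\ge1}\max_{I\in\cp_l}|\pi_iZ_I|,\qquad
\mE\xi\le K\sum_{l\ge j}2^{l/p}2^{-l(\alpha+\nu)} .
\]
Finally, $|A_I|\le G(|\pi_0Z_I|+\xi)$ for $I\in\cp_j$.
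\end{proof}

\section{Limit theorems}\label{s.lt}

\subsection{General limit theorem}
Set $\Lambda_{n,\alpha}=\sum_{l=0}^{j_n}2^{l(1-\alpha)}\omega(2^{-l})$, so that
$\Lambda_n=\Lambda_{n,1/2}$.

\begin{theorem}\label{t.transfer}
Assume Hypothesis \ref{h.mom}. Let $Y$ be $\omega$-controlled, and let $\bx$ and $Y$
be measurable with respect to a $\sigma$-field $\cg\subset\cf$.

\noindent(i) For each $t$ we have $\cj^n_t=O_P(\Lambda_{n,\alpha})$.

\noindent(ii) Suppose that $\Lambda_{n,\alpha}$ is bounded and that the f.d.d.\ of
$V^n$ converge $\cg$-stably to those of a process $V$. Then the sums
\[
\ci^j_t=\sum_{[s,u)\in\cp_j,\ u\le t}Y_s\big(\bx_s^{-1}(V_u-V_s)\big)
\]
have a limit $\ci_t$ in probability, and the f.d.d.\ of $\cj^n$ converge $\cg$-stably
to those of $\ci$. This holds jointly for finitely many weights $Y$.

\noindent(iii) Suppose that $\bx$ is H\"older continuous, that $p(\alpha+\nu)>1$, and
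that the unweighted sums $\pi_0V^n$ are $C$-tight. Then (i) holds for
$\sup_t|\cj^n_t|$, and the convergence in (ii) is functional.

The convergence statements remain true if boundedness of $\Lambda_{n,\alpha}$ is
replaced by $\sum_l\omega(2^{-l})<\infty$ together with
\begin{equation}\label{e.star}
\lim_{j\to\infty}\limsup_{n\to\infty}P\Big(\sum_{l=j+1}^{j_n}D^n_l>\ep\Big)=0
\qquad\text{for all }\ep>0 .
\end{equation}
\end{theorem}

\begin{proof}
Part (i) and its uniform version follow from Proposition \ref{p.sew} with $j=0$,
because $\Lambda_{n,\alpha}\ge\sum_{l\le j_n}\omega(2^{-l})\ge\omega(1)>0$.

If $\Lambda_{n,\alpha}$ is bounded, then $\sum_l\omega(2^{-l})<\infty$, and
\eqref{e.star} holds by Proposition \ref{p.sew}(a). We use only these two properties.
By \eqref{e.dec} and Proposition \ref{p.sew}(b),
\begin{equation}\label{e.app}
\lim_{j\to\infty}\limsup_{n\to\infty}P(|\cj^n_t-\cj^{n,j}_t|>\ep)=0 .
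\end{equation}
Since $Y$ and $\bx$ are continuous and $\bar s\to s$, we have
$\cj^{n,j}_t\to\ci^j_t$ stably, jointly for finitely many $j$, $t$ and $Y$. In
particular
\[
P(|\ci^j_t-\ci^{j'}_t|>\ep)\le\liminf_nP(|\cj^{n,j}_t-\cj^{n,j'}_t|>\ep).
\]
By \eqref{e.app}, the sequence $\ci^j_t$ is Cauchy in probability. A second use of
\eqref{e.app} gives (ii).

The process $\cj^{n,j}$ is a step function whose jumps are the $A_I$, $I\in\cp_j$.
Therefore
\[
\osc(\cj^n,2^{-j})\le\max_{I\in\cp_j}|A_I|+2\sup_t|b^{n,j}_t|
+2\sum_{l=j+1}^{j_n}D^n_l .
\]
Proposition \ref{p.sew}(c) and \eqref{e.star} now show that $\cj^n$ is $C$-tight.
\end{proof}

The assumption on $V^n$ in (ii) is necessary. Indeed, for $\varphi\in\ca^*$ the weight
$Y_t(a)=\varphi(\bx_ta)$ has $R=0$, and it gives $\cj^n=\varphi(V^n)$.

\subsection{Single and double limit theorems}
The three kinds of limit in \cite[Theorems 1.2--1.4]{LT} are cases of one formula.

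\begin{cor}\label{c.id}
In Theorem \ref{t.transfer}, suppose that
$V_t=\int_0^t\bx_u(\sigma\,dW_u+\varrho\,du)$, where $\varrho\in\ca$ and $W$ is a
Brownian motion independent of $\cg$. Then
$\ci_t=\sigma\int_0^ty_u\,dW_u+\int_0^tY_u(\varrho)\,du$.
\end{cor}

\begin{proof}
Set $Y^j_u(a)=Y_{[u]_j}(\bx_{[u]_ju}\,a)$. Then
$\ci^j_t=\int_0^{[t]_j}(\sigma Y^j_u(1)\,dW_u+Y^j_u(\varrho)\,du)$, and $Y^j\to Y$
uniformly. We conclude by the Wiener isometry, conditionally on $\cg$.
\end{proof}

\section{Breuer--Major theorem}\label{s.bm}

We return to the fBm \eqref{e.mvn}, and assume Hypothesis \ref{h.F}. For given $n$ we
work with the standard fBm $B_u=n^\nu x_{u/n}$ and the filtration $\cb_u=\cf_{u/n}$.
We write $F_k=F^n_k$ and $\bar F_k=F_k-\kappa_0$. We refer to \cite{NP} for Gaussian
analysis.

\subsection{Gaussian estimates}
Let $\ch$ be the first chaos of $w$, and let $I_q$ be the multiple integral on
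$\ch^{\otimes q}$. Let $\ch_k$ be the closed span of the coordinates of
$B_{k+u}-B_k$, $|u|\le r$, and let $P_k$ be the orthogonal projection on $\ch_k$. Let
$\Pi_s$ be the projection on the closed span of the increments of $w$ before $s/n$.
Thus $\mE[I_q(\phi)|\cb_s]=I_q(\Pi_s^{\otimes q}\phi)$. Projections act on vectors
coordinatewise. Set
\[
\rho(k)=\|P_0P_k\|\quad(k\in\ZZ),\qquad\tau(k)=\|\Pi_rP_k\|\quad(k\ge0).
\]

\begin{lemma}\label{l.geo}
(a) We have $\rho(k)\le K(1+|k|)^{2\nu-2}$ and $\tau(k)\le K(1+k)^{\nu-1}$.

\noindent(b) There is $U\in\ch_0^m$ with
$\mE[U\otimes B_u]=-\frac12|u|^{2\nu}\,\mathrm{Id}$ for $|u|\le r$.

\noindent(c) Let $\nu\le\frac12$. For $k\ge0$ and $a,b\in\RR$,
\begin{align*}
|P_0B_{-k}+U|_{L_2}&\le K(1+k)^{2\nu-1},\\
|P_k(B_b-B_a)|_{L_2}&\le K(1+|k-a|)^{2\nu-1}+K(1+|k-b|)^{2\nu-1}.
\end{align*}
\end{lemma}

\begin{proof}
The coordinates of $B$ are independent, so we may take $m=1$.

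\step{Step 1: A duality bound.}
For a step function $\phi$, the variable $B(\phi)=\int\phi\,dB$ has variance
proportional to $\int|\hat\phi(\xi)|^2|\xi|^{1-2\nu}d\xi$. Extend
$g\in C^1[-r,r]$ linearly to a Lipschitz function supported in $[-r-1,r+1]$. As
$|2\nu-1|<1$,
\[
\int|\hat g(\xi)|^2|\xi|^{2\nu-1}d\xi\le
K\big(\|g\|_{L_1(\RR)}^2+\|g'\|^2_{L_2(\RR)}\big)\le K\|g\|^2_{C^1}.
\]
By Plancherel and Cauchy--Schwarz, for $\phi$ supported in $[-r,r]$,
\begin{equation}\label{e.dual}
\Big|\int\phi g\Big|\le K\|g\|_{C^1}|B(\phi)|_{L_2}.
\end{equation}
By the Riesz theorem, each $g\in C^2[-r,r]$ with $g(0)=0$ therefore determines a
unique $X_g\in\ch_0$ such that
\[
\mE[X_gB_u]=g(u)\quad(|u|\le r),\qquad\text{and}\qquad|X_g|_{L_2}\le K\|g'\|_{C^1}.
\]
If $X\in\ch$ and $g(u)=\mE[XB_u]$ is $C^2$ on $[-r,r]$, then $P_0X=X_g$.

\step{Step 2: Proof of (a).}
We may suppose $|k|\ge3r$. Let $X=B(\psi)$, where $\psi$ is a step function supported
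in $[k-r,k+r]$. Then $g'(u)=\nu(2\nu-1)\int\psi(v)|u-v|^{2\nu-2}dv$. The translate of
\eqref{e.dual}, applied to $g'(u)$ and $g''(u)$, gives
$\|g'\|_{C^1}\le K|k|^{2\nu-2}|X|_{L_2}$. This bounds $\rho(k)$.

Next, $\tau(k)=\|P_0\Pi_{r-k}\|$, and by scaling we can take $n=1$. For
$X=\int_{-\infty}^{r-k}\psi\,dw$, formula \eqref{e.mvn} gives
$g'(u)=c_\nu(\nu-\frac12)\int_{-\infty}^{r-k}\psi(v)(u-v)^{\nu-3/2}dv$. By
Cauchy--Schwarz, $\|g'\|_{C^1}\le Kk^{\nu-1}|X|_{L_2}$.

\step{Step 3: Proof of (b) and (c).}
For $k\ge2r$ and $|u|\le r$ we have
\[
-\mE[B_{-k}B_u]=-\tfrac12|u|^{2\nu}+g_k(u),\qquad
g_k(u)=\tfrac12\big((k+u)^{2\nu}-k^{2\nu}\big).
\]
Thus $U=-P_0B_{-k}-X_{g_k}$ satisfies (b), and so does not depend on $k$. Since
$\|g_k'\|_{C^1}\le Kk^{2\nu-1}$, the first bound in (c) follows; it is trivial for
$k<2r$. For the second bound we may take $k=0$. If $|a|,|b|\ge2r$, use Step 1 with
$X=B_b-B_a$, for which $g(u)=\frac12(|u-a|^{2\nu}-|u-b|^{2\nu})$ up to a constant. An
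endpoint in $(-2r,2r)$ can be moved to $2r$ at a bounded cost.
\end{proof}

By (b) and the Cameron--Martin formula,
\begin{equation}\label{e.Psi}
\Phi=\Psi(U),\qquad\text{where}\quad
\Psi(X)(\lambda)=\frac{\mE[F_0\,e^{\lambda\cdot X}]}{\mE[e^{\lambda\cdot X}]},
\quad X\in\ch^m .
\end{equation}
In particular $\Phi$ is well defined and entire. If $\nu<\frac12$, then (c) gives
\begin{equation}\label{e.proj}
\sum_{k=0}^{n-1}|P_kx_s|_{L_2}\le Kn^{\nu}=o(\sqrt n)\qquad(s\in\RR).
\end{equation}
For $\psi\in\ch_k^{\otimes q}$ and $\psi'\in\ch_l^{\otimes q}$ we have
$|\langle\psi,\psi'\rangle|\le\rho(k-l)^q\|\psi\|\|\psi'\|$. Hence
$|\operatorname{Cov}(F_k,F_l)|\le\rho(k-l)^d\operatorname{Var}F_0$. By (a), the series
defining $\sigma^2$ converges absolutely, and for real numbers $c_k$
\begin{equation}\label{e.var}
\Big|\sum_kc_k\bar F_k\Big|_{L_2}^2\le K\operatorname{Var}(F_0)\sum_kc_k^2,
\end{equation}
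with $K$ independent of $F$. The next lemma allows random coefficients. It is the
reason why no smoothness of $F$ is needed.

\begin{lemma}\label{l.orth}
For $0\le k<N$, let $Q_k$ be a polynomial of degree at most $L$ in elements of
$\ch_k^\perp$, and let $\Gamma_k\in L_2$ be centered and $\sigma(\ch_k)$-measurable.

\noindent(a) If $\nu\le\frac12$, then
$|\sum_kQ_k\Gamma_k|^2_{L_2}\le K\sum_k|Q_k|_{L_2}^2|\Gamma_k|_{L_2}^2$.

\noindent(b) If $\Gamma_k$ has no chaos component of order less than $q_0$, then
\[
\big|\mE[Q_k\Gamma_k|\cb_r]\big|_{L_2}\le
K_{q_0}\,\tau(k)^{q_0}|Q_k|_{L_2}|\Gamma_k|_{L_2}.
\]
\end{lemma}

\begin{proof}
By the triangle inequality we may assume that $Q_k=I_i(\phi_k)$ for one $i\le L$, with
$\phi_k\in(\ch_k^\perp)^{\otimes i}$ symmetric. If $\psi_k\in\ch_k^{\otimes q}$ is
symmetric, all its contractions with $\phi_k$ vanish. So
\[
\Theta_k:=Q_kI_q(\psi_k)=I_{i+q}(\phi_k\otimes\psi_k),\qquad
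e_k:=|\Theta_k|_{L_2}=\sqrt{i!\,q!}\,\|\phi_k\|\|\psi_k\|,
\]
the norm being computed by independence. Different values of $q$ contribute to
different chaoses. It is thus enough to treat $\Gamma_k=I_q(\psi_k)$, with constants
independent of $q\ge1$. We shall use that, for fixed integers $i,a,b\ge0$,
\begin{equation}\label{e.elem}
\min\Big\{1,\binom{i+q}{i}z^{q-a}\Big\}\le Kz^{b}\qquad(0\le z\le1,\ q\ge a+b).
\end{equation}
This is seen by separating the cases $z\le\frac12$ and $z>\frac12$.

If $q\le i$, we use that symmetrization decreases the norm:
\[
\Big|\sum_k\Theta_k\Big|_{L_2}^2\le(i+q)!\,\Big\|\sum_k\phi_k\otimes\psi_k\Big\|^2
\le K\sum_{k,l}\rho(k-l)e_ke_l .
\]
Let $q>i$. In the scalar product of $\phi_k\otimes\psi_k$ with any permutation of
$\phi_l\otimes\psi_l$, at least $q-i$ tensor factors pair $\ch_k$ with $\ch_l$. We may
insert $P_kP_l$ in each of them. This gives
$|\mE[\Theta_k\Theta_l]|\le\binom{i+q}i\rho(k-l)^{q-i}e_ke_l$. We also have
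$|\mE[\Theta_k\Theta_l]|\le e_ke_l$, so \eqref{e.elem} yields
$|\mE[\Theta_k\Theta_l]|\le K\rho(k-l)e_ke_l$. Now $\rho$ is summable: this follows
from Lemma \ref{l.geo} if $\nu<\frac12$, and $\rho$ has finite support if
$\nu=\frac12$. This proves (a).

For (b), the $L_2$ norm of $\mE[\Theta_k|\cb_r]$ is at most $e_k$, and also at most
$\binom{i+q}i^{1/2}\tau(k)^qe_k$. We apply \eqref{e.elem} with $a=0$ and $b=q_0$.
\end{proof}

\subsection{Unweighted limit theorem}
For functions of a scalar Gaussian sequence, tightness in the Breuer--Major theorem is
proved in \cite{NN2} under an $L_p$ condition with $p>2$, and in \cite{MPZ,MZ,BH}
under finite variance. We need it for path functionals, so we include a proof.

\begin{prop}\label{p.unw}
The processes $S^n_t=n^{-1/2}\sum_{0\le t_k<t}\bar F_k$ converge to $\sigma W$ in the
functional stable sense, with $W$ independent of $\cf$.
\end{prop}

\begin{proof}
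\step{Step 1: Finite dimensional distributions.}
By \eqref{e.var} and density, we may suppose that $\bar F_0$ is a finite linear
combination of variables $H_q(X_0)$, with $q\ge d$ and $X_0\in\ch_0$ of unit variance.
The shifts $X_k\in\ch_k$ of such an $X_0$ form a stationary Gaussian sequence with
$\sum_k|\mE X_0X_k|^q<\infty$. By \cite{BM}, each sum
$n^{-1/2}\sum_{0\le t_k<t}H_q(X_k)$ is then asymptotically Gaussian. Its covariance
with $x_s$ is zero if $q\ge2$. If $q=1$, then $\nu<\frac12$, and this covariance tends
to zero by \eqref{e.proj}. The covariances between these sums converge by absolute
summability, and $\mE[S^n_sS^n_t]\to\sigma^2(s\wedge t)$.

A vector of multiple integrals of fixed orders, with convergent covariance matrix and
asymptotically Gaussian components, is asymptotically Gaussian (Peccati--Tudor; see
\cite[Theorem 6.2.3]{NP}). Hence the f.d.d.\ of $(x,S^n)$ converge to those of
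$(x,\sigma W)$, with $W$ independent of $x$. Since $S^n$ is a function of $x$, the
convergence is stable. Indeed, a bounded test variable $\xi$ may be replaced by
$\mE[\xi|x]$, and then approximated in $L_1$ by bounded continuous functions of
finitely many $x_s$.

\step{Step 2: Tightness.}
We use a martingale approximation in the manner of Gordin \cite{Go}. Fix $q_0$ with
$q_0(1-\nu)>1$. For $q_1\ge q_0$ write $\bar F_k=F_k'+F_k''$, where $F''_k$ collects
the chaoses of order at least $q_1$. By \eqref{e.var} and hypercontractivity, the
normalized sum of the $F_k'$ between grid points $s<t$ has fourth moment at most
$K_{q_1}(t-s)^2$. These sums are $C$-tight by Kolmogorov's criterion.

Set $\Sigma_N=\sum_{0\le k<N}F_k''$. For $N\le n$,
\[
\Sigma_N=\mE[\Sigma_n|\cb_{N+r}]-\mE[\Sigma_n-\Sigma_N|\cb_{N+r}].
\]
By stationarity and Lemma \ref{l.orth}(b), the last term has $L_2$ norm at most
$K\sum_k\tau(k)^{q_0}|F_0''|_{L_2}\le K|F''_0|_{L_2}$. We bound its maximum over $N$
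by the square root of the sum of squares. To the first term we apply Doob's inequality
and \eqref{e.var}. This gives
$|\max_{N\le n}|\Sigma_N||_{L_2}\le K\sqrt n\,|F''_0|_{L_2}$, with $K$ independent of
$q_1$. Letting $q_1\to\infty$ proves that $S^n$ is $C$-tight.
\end{proof}

\subsection{Weighted Breuer--Major theorem I: general weights}
From now on $\ca$ and $\bx$ are those of Example \ref{ex.poly}, and power series in
$\lambda$ are read in $\ca$. Fix any $p\in(1,2)$ with $p(\frac12+\nu)>1$. For an
$\ca$-valued random variable $T$ and $N\ge1$ we set
\[
\|T\|_N=\sum_{i=0}^LN^{-\frac12-i\nu}|\pi_iT|_{L_p}.
\]
Note that $\|\lambda^\beta T\|_N\le KN^{-|\beta|\nu}\|T\|_N$. Write $U_k=P_kB_k$ and
$B_k^\perp=B_k-U_k$, and define
\[
T_N=\sum_{k=0}^{N-1}e^{\lambda\cdot B_k}F_k
-\Phi(\lambda)\int_0^Ne^{\lambda\cdot B_u}du,\qquad
M_N=\sum_{k=0}^{N-1}e^{\lambda\cdot B^\perp_k}\bar F_k .
\]
The following is our main estimate.

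\begin{prop}\label{p.key}
There is $\eta\in(0,\frac12)$ such that, for all $N\ge1$,
\[
\|M_N\|_N\le K,\qquad\|T_N-M_N\|_N\le KN^{-\eta},\qquad
\big\|\mE[T_N|\cb_r]\big\|_N\le KN^{-\eta}.
\]
\end{prop}

\begin{proof}
If $L=0$, then $T_N=M_N$ and the first two bounds follow from \eqref{e.var}. In Steps
1--3 we thus assume $L\ge1$, which forces $\nu\le\frac12$. For $k<N$, the coefficients
of degree $i$ in $e^{\lambda\cdot B_k}$ and $e^{\lambda\cdot B_k^\perp}$ have $L_2$
norm at most $KN^{i\nu}$. So $\|M_N\|_N\le K$ by Lemma \ref{l.orth}(a). This bound,
like \eqref{e.s1} and \eqref{e.s2} below, uses only that $F(x)\in L_2$.

\step{Step 1: Centering.}
Let $\Phi_k=\mE[F_ke^{\lambda\cdot U_k}]/\mE[e^{\lambda\cdot U_k}]$. By Lemma
\ref{l.geo}(c), $|U_k|_{L_2}\le K$, so the coefficients of $\Phi_k$ are bounded
uniformly in $k$. Write
\[
e^{\lambda\cdot B_k}(F_k-\Phi_k)
=e^{\lambda\cdot B_k^\perp}\sum_{|\beta|\le L}\Gamma_{k,\beta}\lambda^\beta,\qquad
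\sum_{|\beta|\le L}\Gamma_{k,\beta}\lambda^\beta:=e^{\lambda\cdot U_k}(F_k-\Phi_k).
\]
The $\Gamma_{k,\beta}$ are $\sigma(\ch_k)$-measurable, and they are centered by the
choice of $\Phi_k$. Moreover $\Gamma_{k,0}=\bar F_k$, and
$|\Gamma_{k,\beta}|\le K(1+|U_k|)^{|\beta|}(1+|F_k|)$.

For $\beta\neq0$ these variables may fail to be in $L_2$. We split
$\Gamma_{k,\beta}$ according to whether $|U_k|\le N^{\nu/2}$ or not, and center both
pieces. This gives $\Gamma_{k,\beta}=\Gamma'_{k,\beta}+\Gamma''_{k,\beta}$ with
\[
|\Gamma'_{k,\beta}|_{L_2}\le KN^{|\beta|\nu/2},\qquad
|\Gamma''_{k,\beta}|_{L_p}\le KN^{-1}.
\]
The second bound comes from H\"older's inequality, as $p<2$ and $U_k$ has Gaussian
tails. By Lemma \ref{l.orth}(a),
$\|\lambda^\beta\sum_ke^{\lambda\cdot B_k^\perp}\Gamma'_{k,\beta}\|_N
\le KN^{-|\beta|\nu/2}$. For $\Gamma''_{k,\beta}$, which is independent of
$B_k^\perp$, the triangle inequality gives the bound $KN^{-1/2}$. Hence
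\begin{equation}\label{e.s1}
\Big\|\sum_{k<N}e^{\lambda\cdot B_k}(F_k-\Phi_k)-M_N\Big\|_N\le KN^{-\nu/2}.
\end{equation}

\step{Step 2: From $\Phi_k$ to $\Phi$.}
By stationarity, $\Phi_k=\Psi(-P_0B_{-k})$, with $\Psi$ as in \eqref{e.Psi}. The
constant term of $\Psi(X)$ is $\kappa_0$. The other coefficients are polynomials in
the moments $\mE[F_0X^\beta]$ and $\mE[X^\beta]$, so they are Lipschitz on bounded
subsets of $\ch^m$. By Lemma \ref{l.geo}(c), $|\Phi_k-\Phi|\le K(1+k)^{2\nu-1}$ in
$\ca$. Since $\pi_0(\Phi_k-\Phi)=0$, we get
\begin{equation}\label{e.s2}
\Big\|\sum_{k<N}e^{\lambda\cdot B_k}(\Phi_k-\Phi)\Big\|_N
\le KN^{-\frac12-\nu}N^{2\nu}=KN^{\nu-\frac12}.
\end{equation}
If $\nu=\frac12$, then $L=1$ and Hypothesis \ref{h.F} gives $\mE[F_0X]=0$ for all
$X\in\ch$. In that case $\Phi_k=\Phi=\kappa_0$ in $\ca$, and the sum in \eqref{e.s2}
vanishes.

\step{Step 3: From the sum to the integral.}
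For $\beta\ne0$ consider the functional $E_\beta(x)=\int_0^1x_u^\beta/\beta!\,du$. Let
$E_{\beta,k}$ be its shifts, defined like $F_k$, and let $\Phi_{E_\beta}$ be the
associated function \eqref{e.Phi}. Then
\[
\sum_{\beta\ne0}\lambda^\beta\Phi_{E_\beta}(\lambda)
=\int_0^1\mE\exp\big(\lambda\cdot B_u-\tfrac12|\lambda|^2u^{2\nu}\big)\,du-1=0 .
\]
Expanding $e^{\lambda\cdot(B_u-B_k)}$ on each $[k,k+1]$, we therefore have in $\ca$
\[
\int_0^Ne^{\lambda\cdot B_u}du-\sum_{k<N}e^{\lambda\cdot B_k}
=\sum_{1\le|\beta|\le L}\lambda^\beta
\sum_{k<N}e^{\lambda\cdot B_k}(E_{\beta,k}-\Phi_{E_\beta}).
\]
Apply \eqref{e.s1}, \eqref{e.s2} and the bound on $M_N$ with $E_\beta$ in place of
$F$. They show that each inner sum has norm $\|\cdot\|_N$ at most $K$. The right-hand
side thus has norm at most $KN^{-\nu}$, and so does its product with $\Phi$. With
Steps 1 and 2, this proves $\|T_N-M_N\|_N\le KN^{-\eta}$.

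\step{Step 4: Conditional expectations.}
For any $L$, Lemmas \ref{l.orth}(b) and \ref{l.geo}(a) give
\[
\big\|\mE[M_N|\cb_r]\big\|_N\le KN^{-1/2}\sum_{k<N}(1+k)^{-d(1-\nu)}.
\]
As $d(1-\nu)>\frac12$, this is at most $KN^{-\eta}$ for small $\eta$. The last claim
now follows from the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main} (i) and (ii)]
We apply Theorem \ref{t.transfer} with $\alpha=\frac12$, $\cg=\cf$ and
\[
h^n_k=\frac1{\sqrt n}\Big(F_k-n\,\Phi(n^{-\nu}\lambda)
\int_{t_k}^{t_{k+1}}\bx_{t_ku}\,du\Big).
\]

\step{Step 1: Reduction to $\cj^n$.}
By the definition of $R$,
\[
\sqrt n\,Y_{t_k}(h^n_k)=y_{t_k}F_k-\sum_{|\beta|\le L}\kappa_\beta n^{1-|\beta|\nu}
\int_{t_k}^{t_{k+1}}\big(y^{(\beta)}_u-R_{t_ku}(\lambda^\beta)\big)du .
\]
Since $|\beta|\nu\le\frac12$, the terms containing $R$ are bounded by $G\omega(1/n)$.
Taking the integrals over $[t,\bar t]$ into account, we obtain
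\begin{equation}\label{e.red}
\sup_{t\le1}|n^{-1/2}\ce^n_t-\cj^n_t|\le G\big(\sqrt n\,\omega(1/n)+n^{-1/2}\big).
\end{equation}
The right-hand side is at most $G\Lambda_n$. It tends to zero if
$\omega(h)=o(h^{1/2})$, and in particular under \eqref{e.dini}.

\step{Step 2: Moment bounds.}
For $N=\lceil nt\rceil$ we have $\pi_iV^n_t=n^{-1/2-i\nu}\pi_iT_N$. For grid points
$s<t$, the variable $Z_{[s,t)}$ has the law of $V^n_{t-s}$. So Proposition \ref{p.key}
gives Hypothesis \ref{h.mom}. Also $\bx$ is H\"older continuous, and $\pi_0V^n=S^n$ is
$C$-tight by Proposition \ref{p.unw}. Theorem \ref{t.transfer} now yields (i).

\step{Step 3: Convergence of $V^n$.}
By Theorem \ref{t.transfer} and Corollary \ref{c.id}, it remains to show that the
f.d.d.\ of $V^n$ converge stably to those of $\sigma\int_0^\cdot\bx_u\,dW_u$. For
$L=0$ this is Proposition \ref{p.unw}, so let $L\ge1$ and $\nu\le\frac12$. Fix $j$,
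set $s_k=[t_k]_j$, and consider the three sums over $0\le t_k<t$
\[
\frac1{\sqrt n}\sum e^{\lambda\cdot(1-P_k)x_{t_k}}\bar F_k,\qquad
\frac1{\sqrt n}\sum e^{\lambda\cdot(1-P_k)x_{s_k}}\bar F_k,\qquad
\frac1{\sqrt n}\sum \bx_{s_k}\bar F_k .
\]
The first differs from $V^n_t$ by at most $Kn^{-\eta}$ in $L_1$, by Proposition
\ref{p.key}. The first two differ by at most $K2^{-j\nu}$ in $L_2$, by Lemma
\ref{l.orth}(a). The last two differ in $L_1$ by at most
$Kn^{-1/2}\sum_{k<n}|P_kx_{s_k}|_{L_2}$. For fixed $j$ this tends to zero. If
$\nu<\frac12$, this follows from \eqref{e.proj}. If $\nu=\frac12$, it holds because
$P_kx_{s_k}=0$ unless $t_k-s_k<r/n$.

By Proposition \ref{p.unw}, the third sum converges stably to
$\sigma\int_0^t\bx_{[u]_j}\,dW_u$, jointly for finitely many $t$. We conclude by
letting $j\to\infty$.
\end{proof}

\subsection{Weighted Breuer--Major theorem II: adapted weights}

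\begin{proof}[Proof of Theorem \ref{t.main} (iii)]
Put $\ep_l=2^{l/2}\omega(2^{-l})$, so that $\ep_l\to0$ and
$\sum_l\omega(2^{-l})<\infty$. By the preceding proof and the last assertion of
Theorem \ref{t.transfer}, we only have to check \eqref{e.star}.

\step{Step 1: Localization.}
Fix $C>0$ and $1\le l\le j_n$. Let $I=[s,t)\in\cp_{l-1}$ have midpoint $u$, and let
$\Omega_I$ be the event that $|R_{\bar s\bar u}\circ\pi_i|\le C\omega(2^{-l})2^{li\nu}$
for all $i$. Set
\[
\zeta_I=\mathbf 1_{\Omega_I}R_{\bar s\bar u}(Z_{[u,t)}),\qquad
\zeta_I'=\mE[\zeta_I|\cf_{\bar u+r/n}].
\]
On the event $\{G\le C\}$, with $G$ from \eqref{e.block}, we have $\zeta_I=\delta A_I$
for all $n$, $l$ and $I$. Since $C$ is arbitrary, it suffices to prove \eqref{e.star}
with $\zeta_I$ in place of $\delta A_I$.

\step{Step 2: The predictable part.}
The linear form $\mathbf 1_{\Omega_I}R_{\bar s\bar u}$ is $\cf_{\bar u}$-measurable.
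We use stationarity and the last bound of Proposition \ref{p.key}, with
$N=n(\bar t-\bar u)\le3n2^{-l}$. This gives
$|\zeta'_I|_{L_1}\le KC\ep_l2^{-l}(2^l/n)^\eta$. Hence
\[
\sum_{l=j+1}^{j_n}\sum_{I\in\cp_{l-1}}|\zeta'_I|_{L_1}\le KC\sup_{l>j}\ep_l .
\]

\step{Step 3: The martingale part.}
The variable $\zeta_I$ is $\cf_{\bar t+r/n}$-measurable. For fixed $l$, the variables
$\zeta_I-\zeta'_I$, ordered from left to right, are thus martingale differences. By
\eqref{e.block} their $L_p$ norms are at most $KC2^{-l}$. Since $1<p<2$, the
Burkholder--Davis--Gundy inequality bounds the $L_p$ norm of their maximal partial sum
by
\[
K\Big(\sum_{I\in\cp_{l-1}}|\zeta_I-\zeta'_I|_{L_p}^p\Big)^{1/p}\le KC2^{-l(1-1/p)}.
\]
This is summable in $l$. Together with Step 2, it proves \eqref{e.star}.
\end{proof}

\begin{remark}\label{r.L2}
In \cite{LT} the continuous weight may also be controlled in mean square, that is,
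$|R_{st}\circ\pi_i|_{L_2}\le K(t-s)^{\theta-i\nu}$. At fixed times our argument covers
this case too. By \eqref{e.dA}, and because $p\le2$,
\[
D^n_l\le\sum_i\Big(\sum_I|R_{\bar s\bar u}\circ\pi_i|^2\Big)^{1/2}
\Big(\sum_I|\pi_iZ_{[u,t)}|^p\Big)^{1/p},
\quad\text{so}\quad \big(\mE\sqrt{D^n_l}\,\big)^2\le K2^{l(1/p-\theta)} .
\]
Formula \eqref{e.dec} and Proposition \ref{p.sew}(b) do not use the bound on $R$, and
the left-hand side of \eqref{e.red} is $O_P(n^{1/2-\theta}+n^{-1/2})$. Now take $p$
close to $2$. If $\theta>\frac12$, we get \eqref{e.star}, and hence \eqref{e.clt} for
the f.d.d. If $\theta\le\frac12$, we get $\ce^n_t=O_P(n^{1-\theta+\ep})$ for every
$\ep>0$.
\end{remark}

\section{Optimality of the assumptions on the weight}\label{s.opt}

For a continuous process $z$ we write
\[
\ce^n(z)=\sum_{k<n}z_{t_k}F^n_k-\kappa_0n\int_0^1z_u\,du .
\]
This expression is linear in $z$, path by path. We shall use two facts.

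\noindent(F1) If $z$ has Lipschitz paths, then
$n^{-1/2}\ce^n(z)\to\sigma\int_0^1z\,dW$ in law, by Theorem \ref{t.main}(ii).

\noindent(F2) If $|z|\le1/n$, then $|\ce^n(z)|_{L_1}\le K$.

\subsection{General weights}

\begin{proof}[Proof of Theorem \ref{t.sharp} (i)]
The weight will be a sum of tent functions, with signs chosen to agree with the noise.

\step{Step 1: Tent functions.}
Let $\psi(u)=\min(u,1-u)_+$. For $I=[s,t)\in\cp_j$ set $\psi_I(u)=\psi(2^j(u-s))$. Let
$n$ be a power of $2$ with $N=n2^{-j}\ge2$. Then
$\sum_k\psi_I(t_k)=n\int\psi_I$, so
\[
\xi^n_I:=n^{-1/2}\ce^n(\psi_I)=n^{-1/2}\sum_k\psi_I(t_k)\bar F_k .
\]
The variable $2^{j/2}\xi^n_I$ has the law of $N^{-1/2}\ce^N(\psi)$, which tends to
$\mathcal N(0,\sigma^2/12)$ by (F1). By Fatou's lemma and \eqref{e.var}, there are
$j_0\ge1$ and $c_*>0$ such that
\begin{equation}\label{e.tent}
\mE|\xi^n_I|\ge c_*2^{-j/2},\qquad|\xi^n_I|_{L_2}\le K2^{-j/2}
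\qquad\text{whenever }n\ge2^{j+j_0}.
\end{equation}

\step{Step 2: A weight for one value of $n$.}
Let $0\le a<b$ be integers and $n=2^{b+j_0}$. By concavity, the polygonal
interpolation of $\omega$ at $0,2^{-b},\dots,2^{-1},1$ lies below $\omega$ and has the
form $\sum_{j=0}^bc_j\min(1,2^jh)$ with $c_j\ge0$. Define
\[
z=\sum_{j=a}^bc_j\sum_{I\in\cp_j}\operatorname{sgn}(\xi^n_I)\,\psi_I .
\]
We have $\sum_{j\ge a}c_j\le\omega(2^{-a})$ and $\sum_jc_j2^j=2^b\omega(2^{-b})$. Hence
$|z|\le\frac12\omega(2^{-a})$, and for $h=|t-s|$,
\begin{equation}\label{e.z}
|z_t-z_s|\le\sum_{j=a}^bc_j\min(1,2^jh)
\le\min\big\{\omega(h),\ \omega(2^{-a}),\ 2^b\omega(2^{-b})h\big\}.
\end{equation}
Next,
\[
\Lambda_n\le K\sum_{l\le b}2^{l/2}\omega(2^{-l})
=K\sum_{j\le b}c_j\sum_{l\le b}2^{l/2}\min(1,2^{j-l})\le K\sum_{j\le b}c_j2^{j/2}.
\]
Also $\sum_{j<a}c_j2^{j/2}\le2^{a/2}\omega(1)$, while $\Lambda_n\to\infty$. Thus
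$\Delta:=\sum_{j=a}^bc_j2^{j/2}\ge\Lambda_n/K$ once $b$ is large enough, given $a$.

By \eqref{e.tent}, the nonnegative variable
$n^{-1/2}\ce^n(z)=\sum_{j=a}^bc_j\sum_{I\in\cp_j}|\xi^n_I|$ has mean at least
$c_*\Delta$ and $L_2$ norm at most $K\Delta$. The Paley--Zygmund inequality gives
$c>0$, independent of $a$, such that for all large $b$
\begin{equation}\label{e.pz}
P\big(\ce^n(z)\ge3c\sqrt n\,\Lambda_n\big)\ge3c .
\end{equation}

\step{Step 3: A weight for infinitely many $n$.}
We choose $a_1<b_1<a_2<b_2<\cdots$ inductively, and call $n_l$ and $z^l$ the objects
of Step 2 for $(a_l,b_l)$. For $l\ge2$, first take $a_l$ so large that
\[
\omega(2^{-a_l})\le\min\big\{\tfrac12\omega(2^{-a_{l-1}}),\,1/n_{l-1}\big\}.
\]
Then take $b_l$ so large that \eqref{e.pz} holds, that
$2^{b_l}\omega(2^{-b_l})\ge2\cdot2^{b_{l-1}}\omega(2^{-b_{l-1}})$, and that
\[
P\big(|\ce^{n_l}(z^1+\dots+z^{l-1})|>c\sqrt{n_l}\,\Lambda_{n_l}\big)\le c .
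\]
The second requirement can be met because $\omega(h)/h\to\infty$ when \eqref{e.dini}
fails. The third can be met by (F1).

Set $y=\sum_lz^l$ and fix $h=|t-s|>0$. By \eqref{e.z} and geometric summation, the
indices with $2^{-b_l}\ge h$ contribute at most $2\omega(h)$ to $|y_t-y_s|$. So do the
indices with $2^{-a_l}\le h$. At most one index remains, whence
$|y_t-y_s|\le5\omega(h)$. Finally, $|\sum_{l'>l}z^{l'}|\le1/n_l$. By (F2) and
\eqref{e.pz}, we get $P(\ce^{n_l}(y)\ge c\sqrt{n_l}\,\Lambda_{n_l})\ge c$ for all
large $l$.
\end{proof}

\subsection{Adapted weights}

\begin{proof}[Proof of Theorem \ref{t.sharp} (ii)]
\step{Step 1: A weight which shifts the limit.}
As $\ep\downarrow0$, $\mE[F(x)|\cf_{-\ep}]$ tends to $\mE[F(x)|\cf_0]$ in $L_2$. So
there are $\ep\in(0,\frac12]$ and a centered function $\phi$ of the increments of $w$
before time $-\ep$ such that $|\phi|\le1$ and $\mu:=\mE[\phi F(x)]\ne0$. Let
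$\phi^n_k$ be the same function of $\sqrt n(w_{t_k+\cdot/n}-w_{t_k})$. It is
$\cf_{t_k-\ep/n}$-measurable, so the process
\[
z^n_t=n^{-1/2}\sum_{k=1}^{n-1}\phi^n_k\,\big(1-|nt-k|/\ep\big)_+
\]
is adapted. It satisfies $|z^n|\le n^{-1/2}$ and
$|z^n_t-z^n_s|\le Kn^{-1/2}\min(1,n|t-s|)$. By scaling and the ergodic theorem for the
increments of $w$,
\[
n^{-1/2}\ce^n(z^n)=\frac1n\sum_{k=1}^{n-1}\phi^n_k(F^n_k-\ep\kappa_0)
\longrightarrow\mu\qquad\text{in probability}.
\]

\step{Step 2: Conclusion.}
By assumption there is $c>0$ such that $\omega(1/n)\ge cn^{-1/2}$ for infinitely many
$n$. Among these we choose $n_l$ inductively, with $n_l\ge4n_{l-1}^2$. Put
$y^l=\sum_{l'<l}z^{n_{l'}}$. By (F1) we can also require that the laws of
$n_l^{-1/2}\ce^{n_l}(y^l)$ and $\sigma\int_0^1y^l\,dW$ be at L\'evy distance at most
$1/l$.

The process $y=\sum_lz^{n_l}$ is adapted. For $h=|t-s|$, geometric summation and
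concavity give
\[
|y_t-y_s|\le K\sup_ln_l^{-1/2}\min(1,n_lh)
\le K\sup_l\omega(1/n_l)\min(1,n_lh)\le K\omega(h).
\]
Moreover $|y-y^l-z^{n_l}|\le1/n_l$, and $y^l\to y$ uniformly. By (F2) and Step 1,
$n_l^{-1/2}\ce^{n_l}(y)$ converges in law to $\mu+\sigma\int_0^1y\,dW$. No probability
law on $\RR$ is invariant under a nonzero translation, so \eqref{e.clt} fails at
time~$1$.
\end{proof}

\subsection{Functions of one increment}

\begin{proof}[Proof of Corollary \ref{c.BM}]
Take $F(x)=f(x_1)$. Since $\mE H_q(x_1+a)=a^q$, we have
$\kappa_q=(-\frac12)^qa_q$. Part (i) is then Theorem \ref{t.main}(ii). If
$\omega(h)=o(h^{d\nu})$ and $d\nu<\frac12$, then $\sqrt n\,\Lambda_n=o(n^{1-d\nu})$.
The convergence in (ii) thus follows from Theorem \ref{t.main}(i).

Suppose now that $f$ is not linear, and set $\varrho(k)=\mE[X_0X_k]$. For
$\nu<\frac12$ we have $\sum_{k\ne0}|\varrho(k)|=1$, and $|\varrho(k)|\le\frac12$ for
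$k\ne0$. Hence $\sum_k\varrho(k)^q\ge\frac12$ for $q\ge2$, and
\[
\sigma^2=\sum_qq!\,a_q^2\sum_k\varrho(k)^q>0 .
\]
Also $\mE[x_1|\cf_0]\ne0$ by \eqref{e.mvn}, so the chaos expansion shows that
$\mE[f(x_1)|\cf_0]$ is not constant. Both parts of Theorem \ref{t.sharp} therefore
apply. For $\omega(h)=h^{d\nu}$, the quantity $\sqrt n\,\Lambda_n$ has exact order
$n^{1-d\nu}$, and Theorem \ref{t.sharp}(i) gives the last assertion.
\end{proof}

\end{document}
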